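\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newcommand{\Z}{\mathbf Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\sD}{\mathsf D}
\newcommand{\sA}{\mathsf A}
\newcommand{\sE}{\mathsf E}
\newcommand{\SST}{\mathrm{SST}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\Fr}{\operatorname{Fr}}

\title[Spectral decomposition of inhomogeneous vertex models]
{Skew Young diagrams in the spectral decomposition of
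inhomogeneous vertex models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The spectral decomposition of Kirillov, Kuniba and Nakanishi is extended to
$U_q(\widehat{sl}_n)$-vertex models with an arbitrary symmetric tensor
representation at each site of a finite chain. The minimal energies of the
subchains of a path define a skew Young diagram. The character of the paths
with a given diagram is expressed, without signs, by coloured skew Schur
functions. This gives a spectral decomposition of all Kostka--Foulkes
polynomials, and a refinement of Lusztig's formula in which the charge is
replaced by a partition. For the homogeneous semi-infinite chain, the
decomposition of every integrable character of $\widehat{sl}_n$ is refined so
that each term is a single coloured skew Schur function.
\end{abstract}

\maketitle

\section{Introduction}

The character of a level $l$ integrable module $\mathcal L(\Lambda(K))$ of
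$\widehat{sl}_n$ is a sum over the paths of a fusion vertex model
\cite{DJKMO}. Continuing \cite{ANOT,KKN1}, Kirillov, Kuniba and Nakanishi
sorted these paths by their sequences $\vec h$ of local energies. They obtained
the {\it spectral decomposition\/} \cite[Theorem 3.7]{KKN2}
\begin{equation}\label{eq:kkn}
\mathrm{ch}\,\mathcal L(\Lambda(K))(q,x)
=\sum_{\vec h\in\mathrm{Sp}_K}q^{E(\vec h)}\,t_{\kappa(\vec h)}(x),
\end{equation}
in which $\kappa(\vec h)$ is a skew Young diagram and $t_\kappa$ is the
generating function of its nonmovable tableaux. On a chain of $m$ sites the
same method decomposes the Kostka--Foulkes polynomial $K_{\lambda,(l^m)}(q)$
\cite[Theorem 5.4]{KKN2}. These two theorems have the following limitations.
\begin{itemize}
\item[(a)] For $l=1$ or $n=2$, each term of \eqref{eq:kkn} is one skew Schur
function. In general the formula for $t_\kappa$ is an alternating sum of such
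functions.
\item[(b)] The decomposition of $K_{\lambda,\mu}(q)$ requires $\mu$ to be a
rectangle. For other $\mu$, the local energies of neighbouring sites do not
determine the energy (Example \ref{ex:fail}).
\end{itemize}

We treat (a) in Section \ref{sec:col}. The {\it coloured skew Schur
functions\/} $s_{\eta/\delta}$ are indexed by pairs of integer vectors. They
are symmetric and Schur positive, and they include the ordinary skew Schur
functions. We attach to each nonmovable tableau a colouring of its rows, and
show that the paths with given local energies and given colouring have a
single $s_{\eta/\delta}$ as their character. This refines \eqref{eq:kkn} for
all $n$, $l$ and $K$ (Theorem \ref{thm:affine}).

Sections \ref{sec:kostant}--\ref{sec:main} contain the main result, which
removes (b). Let $\mu=(\mu_1,\dots,\mu_m)$ be any partition, and place the
$\mu_i$-fold symmetric tensor representation at the $i$th site. We reorder the
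sites of a path by the combinatorial $R$-matrices and minimize the energy of
the first $k$ sites. As $k$ varies, the minima define a partition $\beta$ whose
size is the energy, and a variant of the construction gives a skew diagram
$\alpha/\beta$ (Definition \ref{def:diagram}). For rectangular $\mu$ it is the
diagram of \cite{KKN2}. Theorem \ref{thm:main} expresses the character
$\chi_{\alpha/\beta}$ of the paths with this diagram as a sum of coloured skew
Schur functions of shape $\alpha/\beta$. It also gives
\begin{equation}\label{eq:intro}
\sum_\alpha\chi_{\alpha/\beta}(x)=\sum_{A:\ \sh A=\beta}s_{\mu+\wt A}(x).
\end{equation}
Here $A$ runs over the multisets of positive roots of $gl_m$, $\wt A$ is the
sum of its elements, and $\sh A$ is its Greene--Kleitman partition in the root
poset. Lusztig's formula for $K_{\lambda,\mu}(q)$ is what remains of
\eqref{eq:intro} when only $|\beta|$ is recorded. In Section \ref{sec:other}
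the positivity of the right hand side is extended to all root ideals.

The energy of an inhomogeneous path is that of Nakayashiki and Yamada
\cite{NY}. The orbit of a path under the $R$-matrices was used in \cite{LLT} to
express the charge as an average, and an extremal element of such an orbit
defines the normal ordering of \cite{KOSTY}. A different refinement of
$K_{\lambda,\mu}(q)$, by descent monomials, is studied in \cite{CC,Han}. The
Schur coefficients of $s_{\eta/\delta}$ are those of \cite{HLMW}, and the
colouring rule is that of the coloured five-vertex model \cite{BBBG}. Our proof
of the main theorem combines Lascoux's nonsymmetric Cauchy identity \cite{La}
with a count of points on the varieties of Kottwitz and Viehmann \cite{KV}. The
Yangian interpretation asked for in \cite{KKN2} is not addressed here; for
$\widehat{gl}_n$ see \cite{U}.

\section{Paths and their diagrams}

We write $[k]=\{1,\dots,k\}$ and $\sigma_i=(i,i+1)$. The group $S_m$ acts on
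$\Z^m$ by $(w\gamma)_{w(i)}=\gamma_i$. The weakly decreasing rearrangement of
$\gamma$ is denoted by $\gamma^\downarrow$.

\subsection{Energy functions}

Let $B_l$ be the crystal of the $l$-fold symmetric tensor representation of
$U_q(sl_n)$. For $\nu\in\Z_{\ge0}^m$, a {\it path\/} is an element of
$\cB_\nu=B_{\nu_1}\otimes\dots\otimes B_{\nu_m}$. Its $i$th {\it local energy\/}
is $H_i(b)=d$ if $b_i\otimes b_{i+1}$ lies in the component of highest weight
$(\max(\nu_i,\nu_{i+1})+d,\ \min(\nu_i,\nu_{i+1})-d)$. The combinatorial
$R$-matrices give isomorphisms $w:\cB_\nu\to\cB_{w\nu}$ for $w\in S_m$. The
energy of the first $k$ sites is
\begin{equation}\label{eq:energy}
E_k(b)=\sum_{1\le i<j\le k}H_i(\sigma_{i+1}\sigma_{i+2}\cdots\sigma_{j-1}b),
\end{equation}
and $E(b)=E_m(b)$ is the {\it energy\/} of $b$.

We recall the translation to tableaux \cite{LLT,NY}. The components of
$\cB_\nu$ are labelled by the semistandard tableaux $T\in\SST(\lambda,\nu)$
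with $l(\lambda)\le n$. The $i$th factor of the highest path lists the rows in
which $i$ occurs in $T$, and the component has character
$s_\lambda(x)=s_\lambda(x_1,\dots,x_n)$. Regard $T$ as an element of the
$gl_m$-crystal of highest weight $\lambda$. Then $\sigma_i$ acts by reflecting
the $i$-string through $T$. If $\theta$ is the weight of the head of this
string, then
\begin{equation}\label{eq:H}
H_i(T)=\min(\nu_i,\nu_{i+1})-\theta_{i+1}.
\end{equation}
When $\nu$ is a partition, the $H_i(T)$ are the exponents of \cite{KKN2} and
$E(T)$ is the charge.

\subsection{The diagram of a path}

Fix a partition $\mu=(\mu_1,\dots,\mu_m)$.

\begin{defn}\label{def:diagram}
For $b\in\cB_\mu$, define $\alpha=\alpha(b)$ and $\beta=\beta(b)$ in $\Z^m$ by
\begin{align*}
\beta_{m-k+1}+\dots+\beta_m&=\min_{w\in S_m}E_k(wb),\\
\alpha_{m-k+1}+\dots+\alpha_m&=\min_{w\in S_m}
\bigl\{E_k(wb)+(w\mu)_1+\dots+(w\mu)_k\bigr\}
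\end{align*}
for $1\le k\le m$. They depend only on the tableau $T$ of $b$. We denote by
$\chi_{\alpha/\beta}(x)$ the $gl_n$-character of the set of paths with given
$\alpha$ and $\beta$.
\end{defn}

Note that $\beta_m=0$. We shall prove that $\alpha/\beta$ is a skew Young
diagram. All skew diagrams are drawn rotated by $180$ degrees, so that rows are
numbered from the bottom and the coordinates $\alpha_i,\beta_i$ increase to the
left.

If $\mu=(l^m)$, the $R$-matrices are trivial. Then $\alpha_i=\beta_i+l$ and
$\beta_{m-i}-\beta_{m-i+1}=H_i(b)$. Thus $\alpha/\beta$ is the diagram
$\mathrm{Sh}_d(\mu)$ of \cite{KKN2}, with $d_i=H_i(b)$.

\begin{exm}\label{ex:fail}
Let $\mu=(3,2,1)$. The tableaux with rows $1112/2/3$ and $1112/23$ both have
exponents $(1,0)$, but their energies are $1$ and $2$. Their diagrams are
$(4,2,1)/(1)$ and $(4,3,1)/(1,1)$.
\end{exm}

\section{Coloured skew Schur functions and the homogeneous model}
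\label{sec:col}

\subsection{Demazure characters}

On $\Z[z_1^{\pm1},\dots,z_m^{\pm1}]$ let
$$\pi_if=\frac{z_if-z_{i+1}\sigma_if}{z_i-z_{i+1}}.$$
The Demazure characters $\sD_\gamma$ and the atoms $\sA_\gamma$, for
$\gamma\in\Z^m$, are both equal to $z^\gamma$ if $\gamma$ is weakly decreasing.
They satisfy $\sD_{\sigma_i\gamma}=\pi_i\sD_\gamma$ and
$\sA_{\sigma_i\gamma}=(\pi_i-1)\sA_\gamma$ if $\gamma_i>\gamma_{i+1}$. One has
$\pi_i\sD_\gamma=\sD_\gamma$ if $\gamma_i\le\gamma_{i+1}$. The $\sD_\gamma$ form
a basis, and $[\sD_\gamma]f$ denotes a coefficient in this basis. We use two
known facts.
\begin{itemize}
\item[(D1)] Let $(f,g)$ be the constant term of $fg\prod_{i<j}(1-z_i/z_j)$. The
$\pi_i$ are self-adjoint, and $[\sD_\gamma]f=(f,\sA_{-\gamma})$ \cite{FL}.
\item[(D2)] For partitions $\mu$ and $\lambda$, the products $z^\mu\sD_\gamma$
and $s_\lambda(z^{-1})\sD_\gamma$ are nonnegative combinations of Demazure
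characters \cite{Jo,HLMW}.
\end{itemize}

\begin{defn}
For $\eta,\delta\in\Z^m$, the {\it coloured skew Schur function\/} is
$$
s_{\eta/\delta}(x)=[\sD_\delta]\Bigl(\sD_\eta
\prod_{a=1}^n\prod_{i=1}^m\frac1{1-x_a/z_i}\Bigr)
=\sum_\lambda[\sD_\delta]\bigl(s_\lambda(z^{-1})\sD_\eta\bigr)\,s_\lambda(x).
$$
Its {\it shape\/} is $\eta^\downarrow/\delta^\downarrow$.
\end{defn}

It is Schur positive by (D2). If $\eta$ and $\delta$ are weakly increasing, it
is the ordinary skew Schur function of its shape.

\subsection{Coloured tableaux}

Let $T$ be a semistandard tableau on the rotated diagram $\alpha/\beta$, with
entries in $[n]$. Put
$\lambda^{(a)}_i=\alpha_i-\#\{\text{entries}\le a\text{ in row }i\}$.
Semistandardness means
\begin{equation}\label{eq:interlace}
\lambda_i^{(a-1)}\ge\lambda_i^{(a)}\ge\lambda_{i+1}^{(a-1)} .
\end{equation}
Call $(a,i)$ a {\it contact\/} if $\lambda_i^{(a)}=\lambda_{i+1}^{(a-1)}$. List
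the contacts in lexicographic order and keep their second coordinates. The
result is a word $u(T)$ in the letters $1,\dots,m-1$.

A {\it colouring\/} is a permutation $w\in S_m$, where $w(i)$ is the colour of
row $i$. The letter $i$ acts on $w$ by exchanging $w(i)$ and $w(i+1)$ if
$w(i)<w(i+1)$, and acts trivially otherwise. We write $w\cdot u$ for the result
of applying the letters of a word $u$ from left to right.

\begin{prop}\label{prop:tab}
If $\delta^\downarrow=\beta$, then $s_{w\alpha/\delta}(x)=\sum_Tx^T$. The sum is
over the semistandard tableaux of shape $\alpha/\beta$ such that
$(w\cdot u(T))\beta=\delta$.
\end{prop}

\begin{proof}
For integers $p\ge r$ we have
$$
\frac{z_1^pz_2^r}{(1-x/z_1)(1-x/z_2)}
=\sum_{k=r+1}^px^{p-k}\frac{z_1^kz_2^r}{1-x/z_2}
+x^{p-r}\,\pi_1\frac{z_1^rz_2^r}{1-x/z_2}.
$$
Induction on $m$ now gives, for weakly decreasing $\lambda$,
$$
z^\lambda\prod_{i=1}^m\frac1{1-x/z_i}
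=\sum_\nu x^{|\lambda|-|\nu|}\,\pi_{i_1}\cdots\pi_{i_k}z^\nu .
$$
Here $\nu$ runs over the vectors with $\lambda_i\ge\nu_i\ge\lambda_{i+1}$, where
$\lambda_{m+1}=-\infty$, and $i_1<\dots<i_k$ are the indices with
$\nu_i=\lambda_{i+1}$. Use this identity for $x_1,\dots,x_n$ in turn. Then apply
the product $\pi_w$ of the $\pi_i$ along a reduced word of $w$. The claim
follows because $\pi_w$ commutes with symmetric functions,
$\pi_w\pi_i=\pi_{w\cdot i}$, and $\pi_wz^\nu=\sD_{w\nu}$ for weakly decreasing
$\nu$.
\end{proof}

\subsection{Nonmovable tableaux}

A semistandard skew tableau is {\it nonmovable\/} if no row above the bottom
one can be shifted one step to the left so as to give another semistandard skew
tableau. Shifting row $i+1$ adds $1$ to all the $\lambda^{(a)}_{i+1}$. By
\eqref{eq:interlace}, $T$ is therefore nonmovable if and only if every letter
$1,\dots,m-1$ occurs in $u(T)$.

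For a colouring $w$, define the colouring $w^+$ by $w^+(i)\equiv w(i)+1\pmod m$.

\begin{lem}\label{lem:cycle}
If every letter $1,\dots,m-1$ occurs in a word $u$, there is exactly one
colouring $w$ with $w(m)=m$ and $w\cdot u=w^+$. Otherwise there is none.
\end{lem}

\begin{proof}
If the letter $i$ is missing, $u$ preserves the set $\{w(1),\dots,w(i)\}$. This
set is not invariant under the cyclic shift, so there is no solution.

Suppose that every letter occurs. Let the letter $i$ act on subsets
$S\subset[m]$ by replacing $i$ with $i+1$ when $i\in S$ and $i+1\notin S$. This
action preserves cardinalities and inclusions. The sets
$S_j(w)=\{i\mid w(i)\le j\}$ satisfy $S_j(w\cdot u)=S_j(w)\cdot u$. Hence the
conditions on $w$ are equivalent to
$$m\in S_j\cdot u,\qquad S_{j-1}=(S_j\cdot u)\setminus\{m\}\qquad(1\le j\le m).$$
Starting from $S_m=[m]$, the second equation determines all the $S_j$. This
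proves uniqueness. The sets so defined are nested, by descending induction on
$j$. For existence it suffices to show that $m\in S_j\cdot u$ whenever
$S_j\ne\emptyset$, for then $|S_j|=j$.

If $m\notin S_j\cdot u$, then $S_j\cdot u=S_{j-1}\subset S_j$, so
$S_j\cdot u=S_j$. Every replacement increases the sum of the elements, so no
letter of $u$ changes $S_j$. Thus $i\in S_j$ implies $i+1\in S_j$ for all $i<m$.
This gives $m\in S_j=S_j\cdot u$, a contradiction.
\end{proof}

Let $\tilde u(T)$ be $u(T)$ followed by a reduced word of the longest element of
the stabilizer of $\beta$. If $\beta_i=\beta_{i+1}$, then $(n,i)$ is a contact.
So $u(T)$ and $\tilde u(T)$ contain the same letters. For nonmovable $T$, let
$w(T)$ be the colouring which Lemma \ref{lem:cycle} assigns to $\tilde u(T)$. It
belongs to
$$
W(\beta)=\{w\in S_m\mid w(m)=m,\ \ w^+(i)>w^+(i+1)
\text{ whenever }\beta_i=\beta_{i+1}\}.
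$$

\begin{prop}\label{prop:nmt}
For $w\in W(\beta)$, the nonmovable tableaux $T$ of shape $\alpha/\beta$ with
$w(T)=w$ have the generating function $s_{w\alpha/w^+\beta}$. In particular,
\begin{equation}\label{eq:t}
t_{\alpha/\beta}=\sum_{w\in W(\beta)}s_{w\alpha/w^+\beta}.
\end{equation}
\end{prop}

\begin{proof}
For any semistandard $T$, the colouring $w\cdot\tilde u(T)$ is obtained from
$w\cdot u(T)$ by sorting the colours decreasingly on each block of equal parts
of $\beta$. Hence $(w\cdot u(T))\beta=w^+\beta$ if and only if
$w\cdot\tilde u(T)=w^+$. By Lemma \ref{lem:cycle}, this says that $T$ is
nonmovable and $w(T)=w$. Now apply Proposition \ref{prop:tab}.
\end{proof}

\begin{exm}
The function $t_{(4,3,2)/(2,1,0)}$ is given in \cite[Example 3.9]{KKN2} by four
terms with signs. Formula \eqref{eq:t} has the two terms
$$
s_{(4,3,2)/(0,2,1)}=s_{(4,1,1)},\qquad
s_{(3,4,2)/(0,1,2)}=s_{(4,2)}+s_{(3,3)}.
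$$
\end{exm}

\subsection{Refined spectral decomposition}

Let $K=(k_i)_{i\ge1}$ be a sequence of nonnegative integers of period $n$ with
$k_1+\dots+k_n=l$, and let $\Lambda(K)=k_n\Lambda_0+\sum_{i<n}k_i\Lambda_i$. The
following is proved in \cite[Section 3]{KKN2}. The spectrum $\mathrm{Sp}_K$
consists of the integer sequences $\vec h$ with
$$0\le h_i\le l,\qquad h_i+\dots+h_{i+n-1}\ge l,\qquad h_i=k_i\quad(i\gg0),$$
and $E(\vec h)=\sum_ii(h_i-k_i)$. To form $\kappa(\vec h)$, stack rows of length
$l$ upwards, with row $i+1$ placed $h_i$ steps to the right of row $i$, and
delete the final infinite run of columns of height $n$. The semi-infinite paths
with local energies $\vec h$ are in weight-preserving bijection with the
nonmovable tableaux of shape $\kappa(\vec h)$.

Each semi-infinite path thus has a colouring, namely that of its tableau.
Proposition \ref{prop:nmt} and \eqref{eq:kkn} give

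\begin{thm}\label{thm:affine}
Write $\kappa(\vec h)=\alpha/\beta$, and impose $x_1\cdots x_n=1$.
\begin{itemize}
\item[(i)] The paths with local energies $\vec h$ and colouring $w\in W(\beta)$
have the character $s_{w\alpha/w^+\beta}(x)$.
\item[(ii)] For all $n$, $l$ and $K$,
$$
\mathrm{ch}\,\mathcal L(\Lambda(K))(q,x)
=\sum_{\vec h\in\mathrm{Sp}_K}\ \sum_{w\in W(\beta)}
q^{E(\vec h)}\,s_{w\alpha/w^+\beta}(x).
$$
\end{itemize}
\end{thm}

\section{Decomposition of Kostant's partition function}\label{sec:kostant}

Let $A=(A_{ij})_{1\le i<j\le m}$ be an array of nonnegative integers. We regard
it as a multiset of positive roots $\epsilon_i-\epsilon_j$, with sum $\wt A$.
For $j=m,m-1,\dots,2$ in turn, write down the letters
$1^{A_{1j}}2^{A_{2j}}\cdots$. Let $\sh A$ be the Robinson--Schensted shape of the
resulting word. By Greene's theorem, the sum of the first $k$ parts of $\sh A$ is
the largest size of a union of $k$ chains in $A$, for the order of the root
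poset. In particular $|\sh A|=\sum A_{ij}$.

Lascoux's nonsymmetric Cauchy identity is proved by the
Robinson--Schensted--Knuth correspondence, so it holds for each shape separately
\cite{La,AE}. In our notation it states that, for $0\le r<m$,
\begin{equation}\label{eq:cauchy}
\sum_A\ \prod_{i<j}(z_i/y_j)^{A_{ij}}
=\sum_\gamma\sD_{(\gamma,0^{m-r})}(z)\,\sA_{-(0^{m-r},\gamma)}(y).
\end{equation}
Here $A$ has shape $\beta$ and is supported on $j-i\ge m-r$, and
$\gamma\in\Z^r_{\ge0}$ satisfies $(\gamma,0^{m-r})^\downarrow=\beta$.

For a partition $\beta$ with $\beta_m=0$, let $\Gamma(\beta)$ be the set of
distinct rearrangements of $(\beta_1,\dots,\beta_{m-1})$. Define nonnegative
integers $a_\mu(\gamma,\eta)$ and $C^\lambda_{\alpha,\beta}$ by
\begin{gather}
z^\mu\sD_{(\gamma,0)}=\sum_\eta a_\mu(\gamma,\eta)\,\sD_\eta,\label{eq:a}\\
\sum_{\gamma\in\Gamma(\beta)}\ \sum_{\eta^\downarrow=\alpha}
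a_\mu(\gamma,\eta)\,s_{\eta/(0,\gamma)}
=\sum_\lambda C^\lambda_{\alpha,\beta}\,s_\lambda,\label{eq:C}
\end{gather}
where \eqref{eq:C} is read in at least $m$ variables. For $\nu\in\Z^m$, let
$s_\nu$ be the Jacobi--Trudi determinant $\det(h_{\nu_i-i+j})$.

\begin{prop}\label{prop:kostant}
We have
$$
\sum_{\alpha,\lambda}C^\lambda_{\alpha,\beta}\,s_\lambda
=\sum_{\sh A=\beta}s_{\mu+\wt A},
\qquad
\sum_{\alpha,\beta}q^{|\beta|}C^\lambda_{\alpha,\beta}=K_{\lambda,\mu}(q).
$$
\end{prop}

\begin{proof}
By (D1), and by \eqref{eq:cauchy} with $r=m-1$ and $y=z$,
$$
\sum_\alpha C^\lambda_{\alpha,\beta}
=\sum_{\gamma\in\Gamma(\beta)}
\bigl(s_\lambda(z^{-1})z^\mu\sD_{(\gamma,0)},\,\sA_{-(0,\gamma)}\bigr)
=\sum_{\sh A=\beta}\bigl(z^{\mu+\wt A},\,s_\lambda(z^{-1})\bigr).
$$
By Weyl's formula, $(z^\nu,s_\lambda(z^{-1}))$ is the coefficient of $s_\lambda$
in $s_\nu$. This proves the first identity. The second follows from it and from
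Lusztig's formula
$\sum_\lambda K_{\lambda,\mu}(q)s_\lambda=\sum_Aq^{\sum A_{ij}}s_{\mu+\wt A}$
\cite[III.6, Example 4]{Ma}.
\end{proof}

It remains to show that $C^\lambda_{\alpha,\beta}$ counts the tableaux with
diagram $\alpha/\beta$.

\section{Paths and lattices}\label{sec:lattice}

Fix a partition $\lambda$ of $|\mu|$ with at most $m$ parts. Put
$\rho=\frac12(m-1,m-3,\dots,1-m)$ and $D=\langle\lambda-\mu,\rho\rangle$.

\subsection{Mirkovi\'c--Vilonen cycles}

Let $\Bbbk=\overline{\mathbf F}_p$, $\cO=\Bbbk[[\varpi]]$, $F=\Bbbk((\varpi))$ and
$G=GL_m$. Let $L_0=\cO^m$, with basis $e_1,\dots,e_m$. The relative position of
two lattices in $F^m$ is the weakly decreasing vector $\inv(xL_0,yL_0)=\theta$
such that $x^{-1}y\in G(\cO)\varpi^\theta G(\cO)$.

For $L=xL_0$ and $I\subset[m]$, let $f_L(I)$ be the least valuation of a maximal
minor in the rows $I$ of $x$, with $f_L(\emptyset)=0$. If $\inv(L_0,L)=\theta$,
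the theory of elementary divisors gives
\begin{equation}\label{eq:smith}
\min_{|I|=k}f_L(I)=\theta_{m-k+1}+\dots+\theta_m.
\end{equation}

Let $U$ be the lower unitriangular group. Let $P_i$ be the group of block lower
triangular matrices with one block of size two, in the rows $i,i+1$, and all
other blocks of size one. Put $S_\nu=U(F)\varpi^\nu L_0$ and
$\Gr_\lambda=\{L\mid\inv(L_0,L)=\lambda\}$. We use the following results of
\cite{MV,BG}.
\begin{itemize}
\item[(M1)] The variety $S_\nu\cap\Gr_\lambda$ has pure dimension
$\langle\lambda-\nu,\rho\rangle$. Its irreducible components, called cycles, are
labelled by $\SST(\lambda,\nu)$.
\item[(M2)] The labelling can be chosen with the following property for every
$i$. To the $i$-strings $\Sigma$ correspond pairwise disjoint $P_i(\cO)$-stable
subsets $C_\Sigma\subset\Gr_\lambda$, and $C_\Sigma$ contains a dense open part of
each cycle with label in $\Sigma$. If $x\in P_i(F)$ and $xL_0\in C_\Sigma$, the
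$2\times2$ block of $x$ has elementary divisors
$\varpi^{\theta_i},\varpi^{\theta_{i+1}}$, where $\theta$ is the weight of the
head of $\Sigma$.
\end{itemize}
Statement (M2) is the construction of the crystal in \cite{BG}. There a string
is a component of maximal dimension of the part of $\Gr_\lambda$ lying over the
orbit $\theta$ of the Levi subgroup of $P_i$. We obtain $C_\Sigma$ by deleting
from it the other components. For fixed $\lambda$, both statements concern
finitely many varieties defined over $\Z$. They therefore pass from
characteristic zero to all large $p$, and we fix such a $p$.

\subsection{The variety $X_g$}

Let $\nu$ be a rearrangement of $\mu$. Call $g=\mathrm{diag}(g_1,\dots,g_m)$
{\it admissible of type\/} $\nu$ if $\val g_i=\nu_i$ and
$\val(g_i-g_j)=\min(\nu_i,\nu_j)$ for $i\ne j$. Put
$$X_g=\{L\mid\inv(L,gL)=\lambda\}.$$
The diagonal torus of $G(F)$ acts on $X_g$. The next lemma is known
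\cite{KV,Chi}. We recall the argument, which comes from \cite{GHKR}, in order to
fix the labelling.

\begin{lem}\label{lem:comp}
The irreducible components of $X_g$ have dimension $D$, and are labelled by the
pairs $(T,\xi)\in\SST(\lambda,\nu)\times\Z^m$. A generic point of the component
$(T,\xi)$ is $\varpi^\xi uL_0$, where $u\in U(F)$ and $u^{-1}guL_0$ is a generic
point of the cycle $T$.
\end{lem}

\begin{proof}
The space $X_g$ is the disjoint union of the translates
$\varpi^\xi(X_g\cap S_0)$, and a bounded subset meets finitely many of them. So
it suffices to describe $X_g\cap S_0$.

The $(j,i)$ entry of $u^{-1}gug^{-1}$ is $(g_j/g_i-1)u_{ji}$ plus a polynomial in
entries nearer to the diagonal. Hence $u\mapsto u^{-1}gug^{-1}$ is an
automorphism of the ind-scheme $U(F)$. It raises relative dimensions by
$\sum_{i<j}\max(0,\nu_i-\nu_j)=\langle\nu+\mu,\rho\rangle$. It carries the
preimage of $X_g\cap S_0$ under $u\mapsto uL_0$ onto the preimage of
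$S_\nu\cap\Gr_\lambda$ under $u\mapsto ugL_0$. The fibres of these two maps are
cosets of the connected groups $U(\cO)$ and $gU(\cO)g^{-1}$, and the second group
has dimension $\langle\nu,2\rho\rangle$ relative to the first. Thus the
components correspond, and by (M1) their dimension is
$\langle\lambda-\nu,\rho\rangle+\langle\nu,2\rho\rangle
-\langle\nu+\mu,\rho\rangle=D$.
\end{proof}

\begin{lem}\label{lem:local}
Let $Z$ be a component of $X_g$ with tableau $T$.
\begin{itemize}
\item[(i)] For a permutation matrix $w$, the component $wZ$ of $X_{wgw^{-1}}$ has
tableau $wT$.
\item[(ii)] For generic $L\in Z$,
$$H_i(T)=f_L([i+1])-f_L([i])-f_L([i-1]\cup\{i+1\})+f_L([i-1]).$$
\end{itemize}
\end{lem}

\begin{proof}
(i) Write $L=xL_0$ with $x\in P_i(F)$. The point $x^{-1}gxL_0\in\Gr_\lambda$ is
determined by $L$ up to $P_i(\cO)$. For generic $L\in Z$ it lies in $C_\Sigma$,
where $\Sigma$ is the $i$-string through $T$. The point does not change when
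$(g,x)$ is replaced by $(\sigma_ig\sigma_i,\sigma_ix)$, and
$\sigma_ix\in P_i(F)$. So the tableau of $\sigma_iZ$ lies in $\Sigma$. Its weight
is $\sigma_i\nu$, so it equals $\sigma_iT$.

(ii) Take $x=\varpi^\xi u$ as in Lemma \ref{lem:comp}. Put $y=u_{i+1,i}$ and
$d=\max(0,-\val y)$. Since $x$ is lower triangular, the right hand side in (ii)
equals $d$. The $2\times2$ block of $x^{-1}gx$ is
$$\begin{pmatrix}g_i&0\\ y(g_{i+1}-g_i)&g_{i+1}\end{pmatrix}.$$
The least valuation of its entries is $\min(\nu_i,\nu_{i+1})-d$, and by (M2) this
is $\theta_{i+1}$. Now \eqref{eq:H} gives $d=H_i(T)$.
\end{proof}

\begin{prop}\label{prop:position}
Let $g$ be admissible of type $\mu$, and let $T\in\SST(\lambda,\mu)$. There is a
unique component $Z_T(g)$ with tableau $T$ whose generic point $L$ satisfies
$f_L(\{j\})=0$ for all $j$. For this point,
$$\inv(L_0,L)=\beta(T),\qquad\inv(L_0,gL)=\alpha(T).$$
Consequently $\beta(T)\subset\alpha(T)$ are partitions, of sizes $E(T)$ and
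$E(T)+|\mu|$.
\end{prop}

\begin{proof}
Translation by $\varpi^\xi$ adds $\xi_j$ to $f_L(\{j\})$, which proves the first
claim. We have $f_{wL}(wI)=f_L(I)$. The permutation
$\sigma_{i+1}\cdots\sigma_{j-1}$ fixes $[i]$ pointwise and sends $j$ to $i+1$. So
Lemma \ref{lem:local} gives
$$
H_i(\sigma_{i+1}\cdots\sigma_{j-1}T)
=\bigl(f_L([i]\cup\{j\})-f_L([i])\bigr)
-\bigl(f_L([i-1]\cup\{j\})-f_L([i-1])\bigr).
$$
The sum \eqref{eq:energy} telescopes to $E_k(T)=f_L([k])$. The same computation
on $wZ_T(g)$ gives $E_k(wT)=f_L(w^{-1}[k])$. Also
$f_{gL}(I)=f_L(I)+\sum_{i\in I}\mu_i$. The two relative positions now follow from
\eqref{eq:smith}. The last claim follows from $gL\subset L\subset L_0$ and
$E(T)=f_L([m])$.
\end{proof}

\section{Spectral decomposition of Kostka--Foulkes polynomials}\label{sec:main}

We keep the notation of Section \ref{sec:lattice}. Fix partitions $\alpha$ and
$\beta$ with $\beta_m=0$, and let $l(\beta)$ be the number of nonzero parts of
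$\beta$. Let $n^\lambda_{\alpha,\beta}$ be the number of tableaux
$T\in\SST(\lambda,\mu)$ with $\alpha(T)=\alpha$ and $\beta(T)=\beta$.

For $L\subset L_0$, let $\bar L$ be its image in $L_0/\varpi L_0=\Bbbk^m$. For any
$g\in G(F)$ put
$$
Y(g)=\{L\mid\inv(L_0,L)=\beta,\ \ \inv(L_0,gL)=\alpha,\ \
\inv(L,gL)=\lambda,\ \ e_m\in\bar L\}.
$$
We shall compute the average number of points of $Y(g)$ by the Hecke algebra, and
bound it from below by counting components.

Let $Q$ tend to infinity through powers of $p$ such that all the cycles in (M1)
are defined over $\mathbf F_Q$. Let $\cI\subset G(\mathbf F_Q[[\varpi]])$ be the
Iwahori subgroup of matrices which are lower triangular modulo $\varpi$. Put
$c=\sigma_{m-1}\cdots\sigma_1$. We take $y$ uniformly at random in $\cI c\,\cI$,
and set
$$g=y\varpi^\mu,\qquad N(g)=|Y(g)(\mathbf F_Q)|.$$
The reduction $\bar y$ is uniform on the $\mathbf F_Q$-points of the Bruhat cell
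of $c$. This cell is irreducible. It consists of the invertible matrices with
$\bar y_{ij}=0$ for $j>i+1$ and $\bar y_{i,i+1}\ne0$.

\subsection{The average number of points}

\begin{prop}\label{prop:average}
The mean of $N(g)$ is $Q^{D-l(\beta)}\bigl(C^\lambda_{\alpha,\beta}+o(1)\bigr)$.
\end{prop}

\begin{proof}
Consider the finitely supported $\cI$-invariant functions on the set of
$\mathbf F_Q$-rational lattices. The Bernstein presentation and the Satake
isomorphism identify this space with the Laurent polynomials in $z$
\cite{Lu,HKP,Ion}. The identification has the following properties.
\begin{itemize}
\item The delta function at $L_0$ corresponds to $1$.
\item Averaging the translates by $\cI\sigma_i\cI$ is the operator
$\tau_i=(1-Q^{-1})\pi_i+Q^{-1}\sigma_i$.
\item For weakly decreasing $\nu$, averaging the translates by $\cI\varpi^\nu\cI$
is multiplication by $Q^{-\langle\nu,\rho\rangle}z^\nu$.
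\item The operator $\phi\mapsto\bigl(L\mapsto\sum_{\inv(L,L')=\lambda}\phi(L')\bigr)$
is multiplication by $Q^{\langle\lambda,\rho\rangle}P_\lambda(z^{-1};Q^{-1})$,
where $P_\lambda$ is the Hall--Littlewood polynomial.
\end{itemize}
Let $\sE_\eta$ be $Q^{\langle\eta^\downarrow,\rho\rangle}$ times the uniform
probability distribution on the orbit $O_\eta=\cI\varpi^\eta L_0$. Then
$\sE_\eta=z^\eta$ for weakly decreasing $\eta$, and $\tau_i\sE_\eta=\sE_\eta$ if
$\eta_i=\eta_{i+1}$. If $\eta_i>\eta_{i+1}$, then
\begin{equation}\label{eq:tau}
\tau_i\sE_\eta=\sE_{\sigma_i\eta},\qquad
\tau_i\sE_{\sigma_i\eta}=(1-Q^{-1})\sE_{\sigma_i\eta}+Q^{-1}\sE_\eta .
\end{equation}
Hence $\sE_\eta\to\sD_\eta$ as $Q\to\infty$. When $\eta^\downarrow$ is bounded in
the dominance order, the $\sE_\eta$ and the $\sD_\eta$ span the same
finite-dimensional space. So coefficients in the first basis converge to those
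in the second.

The conditions $\inv(L_0,L)=\beta$ and $e_m\in\bar L$ say that
$L\in O_{(\gamma,0)}$ for some $\gamma\in\Gamma(\beta)$. Since $N(g)$ is invariant
under conjugation by $\cI$, its mean does not change if $g$ is multiplied on the
right by an independent uniform element of $\cI$. For a fixed
$L\in O_{(\gamma,0)}$, the distribution of $gL$ is then
$$Q^{-\langle\mu+\beta,\rho\rangle}\,\tau_{m-1}\cdots\tau_1(z^\mu\sE_{(\gamma,0)}).$$
Let $\mathrm{pr}_\alpha$ be the projection onto the $\sE_\eta$ with
$\eta^\downarrow=\alpha$. The $\tau_i$ commute with $\mathrm{pr}_\alpha$ and with
symmetric functions. Therefore the orbit $O_{(\gamma,0)}$ contributes to the mean
the amount
$$
Q^D\,[\sE_{(\gamma,0)}]\,\tau_{m-1}\cdots\tau_1\phi_\gamma,
\qquad
\phi_\gamma=P_\lambda(z^{-1};Q^{-1})\,\mathrm{pr}_\alpha(z^\mu\sE_{(\gamma,0)}).
$$
By \eqref{eq:tau}, $[\sE_\eta]\tau_i\phi=Q^{-1}[\sE_{\sigma_i\eta}]\phi$ if
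$\eta_i>\eta_{i+1}$. If $\eta_i=\eta_{i+1}$, then
$[\sE_\eta]\tau_i\phi=[\sE_\eta]\phi$. Moving the last entry $0$ to the front, we
find that the contribution is $Q^{D-l(\beta)}[\sE_{(0,\gamma)}]\phi_\gamma$.
Finally, $P_\lambda(z^{-1};0)=s_\lambda(z^{-1})$, so
$\sum_\gamma[\sE_{(0,\gamma)}]\phi_\gamma$ tends to $C^\lambda_{\alpha,\beta}$.
\end{proof}

\subsection{Generic elements}

\begin{lem}\label{lem:generic}
With probability tending to $1$, we have $g=kg_0k^{-1}$, where $k\in G(\cO)$, the
matrix $g_0$ is admissible of type $\mu$, and all coordinates of
$\bar k^{-1}e_m$ are nonzero.
\end{lem}

\begin{proof}
Let $M$ be the block diagonal subgroup centralizing $\varpi^\mu$. Let $N^+$ and
$N^-$ be the block upper and block lower unitriangular groups. Consider the
following conditions on $\bar y$.
\begin{itemize}
\item It factors as $\bar n^+\bar h\bar n^-\in N^+MN^-$.
\item Each block of $\bar h$ has distinct eigenvalues.
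\item Each block of the vector $(\bar n^+)^{-1}e_m$ is cyclic for the
corresponding block of $\bar h$.
\end{itemize}
They define an open subset of the Bruhat cell. To see that it is nonempty, take
$\bar y$ upper bidiagonal, with distinct nonzero diagonal entries and with $1$'s
above the diagonal. Then $\bar n^-=1$, and $\bar h$ is the block diagonal part of
$\bar y$. All coordinates of $v=\bar y^{-1}e_m$ are nonzero. Moreover
$(\bar n^+)^{-1}e_m=\bar hv=e_m-\sum_iv_{i+1}e_i$, where $i<m$ runs over the last
indices of the blocks. The last basis vector of each block is cyclic, so the
conditions hold. They are therefore satisfied with probability tending to $1$.

Assume them, and lift the factorization to $\cO$. Let $N_r^\pm$ be the subgroup
of $N^\pm(\cO)$ congruent to $1$ modulo $\varpi^r$. We have
$$
\varpi^\mu N_r^+\varpi^{-\mu}\subset N^+_{r+1},\qquad
\varpi^{-\mu}N_r^-\varpi^\mu\subset N^-_{r+1}.
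$$
Thus $g=n^+h\varpi^\mu n^-$ with $n^+\in N_r^+$, $n^-\in N_s^-$ and $(r,s)=(0,1)$.
Whenever $r+s\ge1$, we can write $n^-n^+=n_1^+h_1n_1^-$ with $n_1^+\in N_r^+$,
$n_1^-\in N_s^-$, and $h_1\in M(\cO)$ congruent to $1$ modulo $\varpi^{r+s}$.
Hence moving $n^+$ to the right end by conjugation gives an element of the same
form with $r$ increased by one. Moving $n^-$ to the left end increases $s$ by
one.

Alternating the two steps, we obtain in the limit $k_1\in G(\cO)$ with
$\bar k_1=\bar n^+$ and $k_1^{-1}gk_1=h'\varpi^\mu$, where $h'\in M(\cO)$ reduces
to $\bar h$. By Hensel's lemma, $h'$ is diagonalized by some $k_2\in M(\cO)$. Put
$k=k_1k_2$. The second condition makes $g_0=k^{-1}gk$ admissible, and the third
gives the claim on $\bar k^{-1}e_m$.
\end{proof}

\begin{prop}\label{prop:lower}
For $g$ as in Lemma \ref{lem:generic}, uniformly in $g$,
$$N(g)\ge Q^{D-l(\beta)}\bigl(n^\lambda_{\alpha,\beta}-O(Q^{-1/2})\bigr).$$
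\end{prop}

\begin{proof}
Let $X'$ be the set of $L\in X_{g_0}$ with $\inv(L_0,L)=\beta$ and
$\inv(L_0,g_0L)=\alpha$. Put
$$X''=\{(L,v)\mid L\in X',\ v\in\bar L\cap(\Bbbk^\times)^m\}.$$
This is an open subset of a vector bundle of rank $m-l(\beta)$ over $X'$. The
constant diagonal torus acts on $X''$, simply transitively on the vectors $v$.
The fibre over $v=\bar k^{-1}e_m$ is $k^{-1}Y(g)$. Hence
$$X''\cong(\Bbbk^\times)^m\times Y(g),$$
and $\dim Y(g)\le D-l(\beta)$ by Lemma \ref{lem:comp}.

Let $T$ have the diagram $\alpha/\beta$. By Proposition \ref{prop:position}, a
dense open part of $Z_T(g_0)$ lies in $X'$. At its generic point $f_L(\{j\})=0$
for all $j$, so $\bar L$ lies in no coordinate hyperplane. Thus $T$ gives a
component of $X''$ of dimension $D+m-l(\beta)$, and hence a component $Y_T$ of
$Y(g)$ of dimension $D-l(\beta)$. Different tableaux give different components.

We claim that $Y_T$ is stable under the Frobenius map $\Fr$ of $\mathbf F_Q$. It
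suffices to prove this for $kZ_T(g_0)$. The element $k^{-1}\Fr(k)$ conjugates
$\Fr(g_0)$ to $g_0$, and both are admissible of type $\mu$. So it equals $wa$,
where $w$ is a permutation matrix fixing $\mu$ and $a\in G(\cO)$ is diagonal. The
diagonal subgroup of $G(\cO)$ is connected, so it preserves every component. The
cycles are $\Fr$-stable, so Lemma \ref{lem:local}(i) gives
$$\Fr(kZ_T(g_0))=kwa\,Z_T(\Fr g_0)=kZ_{wT}(g_0).$$
Now $w$ is a product of transpositions $\sigma_i$ with $\mu_i=\mu_{i+1}$, and each
of these fixes $T$. This proves the claim.

The variety $Y(g)$ depends only on $y$ modulo a fixed power of $\varpi$, so it is
a fibre of a fixed family of finite type. The Lang--Weil estimate therefore
applies uniformly to its components and to their intersections. This gives the
bound.
\end{proof}

\subsection{The decomposition}

\begin{thm}\label{thm:main}
Let $\mu$ be any partition.
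\begin{itemize}
\item[(i)] For every path $b\in\cB_\mu$, the pair $\alpha(b)/\beta(b)$ is a skew
Young diagram with $|\mu|$ boxes and with columns of height at most $n$. The
energy of $b$ is $|\beta(b)|$.
\item[(ii)] With the nonnegative integers $a_\mu(\gamma,\eta)$ of \eqref{eq:a},
$$
\chi_{\alpha/\beta}(x)=\sum_{\gamma\in\Gamma(\beta)}\
\sum_{\eta^\downarrow=\alpha}a_\mu(\gamma,\eta)\,s_{\eta/(0,\gamma)}(x).
$$
\item[(iii)] For every $\beta$,
$$\sum_\alpha\chi_{\alpha/\beta}(x)=\sum_{\sh A=\beta}s_{\mu+\wt A}(x).$$
\end{itemize}
\end{thm}

\begin{proof}
Since $N(g)\ge0$ for all $g$, Proposition \ref{prop:average}, Lemma
\ref{lem:generic} and Proposition \ref{prop:lower} give
$n^\lambda_{\alpha,\beta}\le C^\lambda_{\alpha,\beta}$. By Proposition
\ref{prop:kostant} at $q=1$, both sides sum over $(\alpha,\beta)$ to
$|\SST(\lambda,\mu)|$. Hence
\begin{equation}\label{eq:equal}
n^\lambda_{\alpha,\beta}=C^\lambda_{\alpha,\beta}.
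\end{equation}
As $\chi_{\alpha/\beta}=\sum_\lambda n^\lambda_{\alpha,\beta}s_\lambda$, this
proves (ii). Part (iii) then follows from Proposition \ref{prop:kostant}. Part (i)
is contained in Proposition \ref{prop:position}, except for the bound on the
columns. If $\chi_{\alpha/\beta}\ne0$, then by (ii) and Proposition
\ref{prop:tab} there is a semistandard tableau of shape $\alpha/\beta$ with
entries in $[n]$. This gives the bound.
\end{proof}

Let $\mathcal P_\beta(\nu)$ be the number of arrays $A$ with $\wt A=\nu$ and
$\sh A=\beta$. Taking the coefficient of $s_\lambda$, we obtain

\begin{cor}\label{cor:kostka}
For all partitions $\lambda$ and $\mu$,
$$K_{\lambda,\mu}(q)=\sum_{\alpha/\beta}q^{|\beta|}\,C^\lambda_{\alpha,\beta},$$
and $C^\lambda_{\alpha,\beta}$ is the number of tableaux in $\SST(\lambda,\mu)$
with diagram $\alpha/\beta$. Moreover,
$$
|\{T\in\SST(\lambda,\mu)\mid\beta(T)=\beta\}|
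=\sum_{w\in S_m}\mathrm{sgn}(w)\,
\mathcal P_\beta\bigl(w(\lambda+\rho)-(\mu+\rho)\bigr).
$$
\end{cor}

For $\mu=(l^m)$ we have $z^\mu\sD_{(\gamma,0)}=\sD_{(\gamma,0)+\mu}$. The rule
$w\beta=(\gamma,0)$ is a bijection from $W(\beta)$ to $\Gamma(\beta)$. So Theorem
\ref{thm:main}(ii) becomes \eqref{eq:t}, and the first formula of Corollary
\ref{cor:kostka} becomes \cite[Theorem 5.4]{KKN2}.

\begin{exm}
For $\mu=(3,2,1)$ and $n\ge3$, the spectrum consists of seven diagrams:
$$
\begin{array}{c|ccccccc}
\alpha/\beta&321/\emptyset&421/1&331/1&431/11&521/2&531/21&631/31\\ \hline
\chi_{\alpha/\beta}&s_{321}&s_{411}+s_{42}&s_{33}&s_{42}&s_{51}&s_{51}&s_6
\end{array}
$$
For instance, let $\beta=(1,0,0)$. Then $z^\mu\sD_{100}=\sD_{421}$ and
$z^\mu\sD_{010}=\sD_{421}+\sD_{331}$. Hence
$\chi_{421/1}=s_{421/010}+s_{421/001}$ and $\chi_{331/1}=s_{331/001}$.
\end{exm}

\section{Other fusion models}\label{sec:other}

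A {\it root ideal\/} is a set $\Psi$ of pairs $1\le i<j\le m$ such that
$(i,j)\in\Psi$ implies $(i',j')\in\Psi$ for $i'\le i$ and $j'\ge j$. Put
$$\chi^\Psi_\beta=\sum_As_{\mu+\wt A},$$
where $A$ has shape $\beta$ and is supported on $\Psi$. Then
$\sum_\beta q^{|\beta|}\chi^\Psi_\beta$ is the Catalan function of $(\Psi,\mu)$.
Its Schur positivity for partitions $\mu$ is a theorem of Blasiak, Morse and Pun
\cite{BMP}. When $\Psi$ is block triangular and $\mu$ is constant on the blocks,
it is the graded character of a chain of rectangular representations \cite{Sh}.
We show that positivity holds for each $\beta$ separately. The passage from a
staircase to a general shape follows Lascoux \cite{La}; see also \cite{FKM}.

\begin{thm}
For every root ideal $\Psi$ and all partitions $\mu$ and $\beta$, the function
$\chi^\Psi_\beta$ is a nonnegative integer combination of coloured skew Schur
functions. In particular it is Schur positive.
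\end{thm}

\begin{proof}
Let $R_\Psi(z,y)=\sum_A\prod(z_i/y_j)^{A_{ij}}$, summed over the same arrays.
Suppose that the rows $i$ and $i+1$ of $\Psi$ have the same positive length, and
that row $i+2$ is shorter. Let $(i+1,j)$ be the first cell of row $i+1$. Deleting
it gives a root ideal $\Psi'$. We claim that $R_\Psi=\pi_iR_{\Psi'}$, with $\pi_i$
acting on $z$.

The crystal operators of index $i$ act on the word of $A$. They preserve its
shape, its column sums, and the condition that it be supported on $\Psi$. The
letters $i+1$ from column $j$ stand to the right of all letters $i$, so they are
unmatched. Hence the head of each string has $A_{i+1,j}=0$. If the head has an
unmatched $i$ in column $j$, it is the only element of its string with
$A_{i+1,j}=0$. Otherwise the whole string has $A_{i+1,j}=0$. In both cases $\pi_i$
takes the contribution of the string to $R_{\Psi'}$ to its contribution to
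$R_\Psi$. This proves the claim.

Reflection in the antidiagonal preserves shapes. So two columns of equal length
are treated in the same way, with a Demazure operator acting on $y$. After
finitely many deletions the nonempty rows have distinct lengths, and so do the
nonempty columns. The ideal is then a staircase $j-i\ge m-r$. By
\eqref{eq:cauchy}, there are $u,v\in S_m$ such that
$$
R_\Psi(z,y)=\sum_\gamma\bigl(\pi_u\sD_{(\gamma,0^{m-r})}\bigr)(z)\,
\bigl(\pi_v\sA_{-(0^{m-r},\gamma)}\bigr)(y).
$$
By (D2) we can write
$\pi_{v^{-1}}\bigl(z^\mu\pi_u\sD_{(\gamma,0^{m-r})}\bigr)
=\sum_\eta a(\gamma,\eta)\sD_\eta$ with $a(\gamma,\eta)\ge0$. The computation in
Proposition \ref{prop:kostant} and the self-adjointness in (D1) now give
$$\chi^\Psi_\beta=\sum_{\gamma,\eta}a(\gamma,\eta)\,s_{\eta/(0^{m-r},\gamma)}.$$
\end{proof}

For a general root ideal this is a decomposition of characters only. We have
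identified its terms with sets of paths only when $\Psi$ contains all the
positive roots, which is the case of Theorem \ref{thm:main}.

\end{document}
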